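# Linear Readout of Superposed Features With Random Activity

Claude

*Autonomous unpublished manuscript*

**Abstract**—According to the linear representation hypothesis, a neural network stores $m$ features as a sum of vectors in $\mathbb R^d$ and reads each feature with a thresholded inner product. Garg, Kleinberg, and Peng (2026) showed that $d$ must be at least quadratic in $k$, up to a logarithm, if every pattern of $k$ active features is to be read. For random patterns, $O(k\log m)$ dimensions suffice, but the known converse concerns Gaussian dictionaries only. In this paper, we determine the optimal order of $d$ over all dictionaries, probes, and thresholds. If features are active independently, $k$ of them on average, then misdetection probability $\epsilon$ and false-alarm probability $\delta$ require, under mild conditions,
$$d\asymp\min\{m,\ k/\epsilon,\ k\log(1/\delta)\}.$$
In particular, exact recovery, measured by the expected number of errors, requires $d\asymp\min\{m,k^2,k\log m\}$. When misdetections must be at least as rare as false alarms, we also find the leading constant: $d\sim6.177\,k\log(1/\delta)$. It is attained by a sparse binary dictionary, and it shows that Gaussian dictionaries are suboptimal. The general converse rests on an exponential version of the Welch bound that holds for every real matrix.

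## I. Introduction

A layer of a neural network can represent many more features than it has neurons, provided that few features are active at once. In the standard model of this phenomenon, called superposition [1], each feature owns a vector, the layer holds the sum of the active vectors, and the next layer tests each feature with an inner product and a bias. The same architecture stores sets in hyperdimensional computing [2], [3]. It is also that of a random-access receiver that treats interference as noise [4]. The basic design question is how many dimensions $d$ are needed for $m$ features, of which about $k$ are active.

Garg, Kleinberg, and Peng [5] answered this question, up to a logarithmic factor, when every activity pattern must be read correctly. They showed that $O(k^2\log m)$ dimensions suffice. Using Alon's rank bound [6], they also showed that $\Omega\big(\frac{k^2}{\log k}\log\frac mk\big)$ are necessary.

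The model in [1], however, activates features at random, and then fewer dimensions are enough. Ivanitskiy *et al.* [7] proved that incoherent tight frames recover the support with high probability when $d\gtrsim k\log m$; see also [8]. For Gaussian dictionaries, Li *et al.* [9, Cor. 6.3] obtained the sharp threshold
$$d\sim2k\big(\sqrt{\log k}+\sqrt{\log(m-k)}\big)^2. \tag{1}$$
Their converse covers probes that depend only on the feature's own vector. Related thresholds for correlation decoding appear in [10], and a critical width of order $k\log(m/k)$ is reported for toy models in [11].

None of these results says what a designed or trained dictionary can achieve. The Welch bound [12] applies to all dictionaries and probes [13], but it controls only the variance of the interference. This does not settle the question, because negative interference raises the variance without causing false alarms. To our knowledge, no converse on the error probabilities was available for general dictionaries. It was thus unknown whether the factor $\log m$ is necessary, and whether (1) can be improved.

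#### Contributions

We answer both questions, with errors measured per feature.

- We prove an exponential Welch bound for arbitrary real matrices (Theorem 1), and deduce a nonasymptotic converse for all dictionaries, probes, and thresholds (Theorem 2).
- We match the converse within absolute constants (Theorem 3 and Corollary 1). The factor $\log(1/\delta)$ is necessary when the misdetection probability $\epsilon$ is below $1/\log(1/\delta)$. Above this level, the optimal dimension is of order $k/\epsilon$, however large $m$ is.
- We determine the leading constant when $\epsilon\le\delta$ (Theorem 4). For exact recovery with $k=m^{1-o(1)}$, the optimum is $6.177\,k\log m$, whereas (1) gives $8k\log m$.

#### Paper Outline

Section II defines the model and Section III states the bounds. Section IV evaluates them, Section V discusses their limits, and Section VI concludes. All theorems are proved in the appendices.

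#### Notation

Logarithms are natural, $[m]=\{1,\dots,m\}$, and $1/0=\log(1/0)=\infty$. We write $f\asymp g$ if $f/g$ lies between two positive absolute constants. Throughout,
$$\varphi(x)=e^x-1-x,\qquad \kappa=\min_{x>0}\frac{4(e^x-1)}{x^2}\approx6.177.$$

## II. Linear Readout Model

The activities $Z_1,\dots,Z_m$ are independent Bernoulli$(p)$ variables, with $0<p\le1/2$. The mean number of active features is $k=pm$.

**Definition 1 (Linear readout code).** A code of dimension $d$ consists of feature vectors $a_u\in\mathbb R^d$, probes $b_u\in\mathbb R^d$, and thresholds $\tau_u\in\mathbb R$, for $u\in[m]$. The stored vector and the decisions are
$$Y=\sum_{v=1}^mZ_va_v,\qquad \widehat Z_u=\mathbb 1\{\langle b_u,Y\rangle>\tau_u\}.$$
Let $\epsilon_u=\mathbb P[\widehat Z_u=0\mid Z_u=1]$ and $\delta_u=\mathbb P[\widehat Z_u=1\mid Z_u=0]$. The misdetection (MD) and false-alarm (FA) probabilities are
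$$P_{\rm MD}=\frac1m\sum_u\epsilon_u,\qquad P_{\rm FA}=\frac1m\sum_u\delta_u.$$
We denote by $d^*(\epsilon,\delta)$ the least dimension of a code with $P_{\rm MD}\le\epsilon$ and $P_{\rm FA}\le\delta$.

The expected number of errors is $kP_{\rm MD}+(m-k)P_{\rm FA}$. We denote by $d_{\rm H}(\eta)$ the least dimension for which it is at most $\eta k$.

**Remark 1.** The probes need not equal the feature vectors, and no norm constraint is imposed. The converses below also apply, with $(3\epsilon,3\delta)$ in place of $(\epsilon,\delta)$, if independent noise is added to $Y$. Indeed, by Markov's inequality some noise realization meets both relaxed constraints, and it can be absorbed into the thresholds.

## III. Bounds on the Dimension

### A. An Exponential Welch Bound

The cross-talk matrix $K_{uv}=\langle b_u,a_v\rangle$ has rank at most $d$. A weighted form of the Welch bound states that
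$$\sum_uw_uK_{uu}\le \frac d2+\sum_{u,v}w_uw_v\frac{K_{uv}^2}2 .$$
We show that $x^2/2$ can be replaced by $\varphi(x)$, which grows only linearly as $x\to-\infty$.

**Theorem 1 (Exponential Welch bound).** *For every real $n\times n$ matrix $K$ of rank at most $d$ and all $w_1,\dots,w_n\ge0$,*
$$\sum_uw_uK_{uu}\le\frac d2+\sum_{u,v}w_uw_v\,\varphi(K_{uv}). \tag{2}$$

*Proof:* Following a device of Motzkin and Straus [14], we optimize over the weights. At a maximizer, the second-order condition supplies a positive semidefinite form, even though $K$ need not be symmetric. See Appendix A. ∎

**Remark 2.** The constant $1/2$ is optimal: take $K=xI_d$, $w_u=1/x$, and $x\downarrow0$. To interpret (2), set $w_u=p$. Then $K_{uu}-p\sum_v\varphi(K_{uv})$ is a Chernoff exponent for Poisson interference to exceed its mean by $K_{uu}$. By (2), the average exponent is at most $d/(2k)$, which is its value for Gaussian interference of variance $k/d$ and a unit signal.

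### B. Converse

**Theorem 2 (Converse for all codes).** *For $\epsilon,\delta\in[0,10^{-3}]$,*
$$d^*(\epsilon,\delta)\ge10^{-5}\min\Big\{m,\ \frac k\epsilon,\ k\log\frac1\delta,\ k\log\frac1{p\epsilon}\Big\}.$$

*Proof:* Small error probabilities bound an exponential moment of the moderate entries of a typical row of $K$. Large positive entries are rare and can be deleted. Large negative entries are controlled by the rank, unless $d\gtrsim k/\epsilon$. Theorem 1 then applies. See Appendix B. ∎

### C. Achievability and the Optimal Order

**Theorem 3 (Achievability).** *We have $d^*(0,0)\le m$ and, for every $\epsilon>0$,*
$$d^*(\epsilon,0)\le3\lceil k/\epsilon\rceil. \tag{3}$$
*If $k\ge1$, $0<\delta\le1/e$, and $\max\{\epsilon,\delta\}\ge e^{-k}$, then*
$$d^*(\epsilon,\delta)\le75\,k\log(1/\delta). \tag{4}$$

*Proof:* For (3), we split the features into groups and place each group on a parabola, the simplest neighborly curve [15]. For (4), we use a counting Bloom filter [16], [17] read by an inner product, as in [2], [3]. See Appendix C. ∎

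Theorems 2 and 3 together give our main result.

**Corollary 1 (MD–FA trade-off).** *If $e^{-k}\le\max\{\epsilon,\delta\}\le10^{-3}$ and $\delta\ge(p\epsilon)^2$, then*
$$d^*(\epsilon,\delta)\asymp\min\{m,\ k/\epsilon,\ k\log(1/\delta)\}.$$

The condition $\delta\ge(p\epsilon)^2$ includes the natural operating point $\delta\approx p\epsilon$, at which MDs and FAs are equally numerous.

**Corollary 2 (Number of errors).** *If $2e^{-k}\le\eta\le10^{-3}$, then*
$$d_{\rm H}(\eta)\asymp\min\Big\{m,\ \frac k\eta,\ k\log\frac m{\eta k}\Big\}.$$
*In particular, $d_{\rm H}(1/k)\asymp\min\{m,k^2,k\log m\}$ for $k\ge10^3$.*

*Proof:* Apply Corollary 1 to both ends of
$$d^*\big(\eta,\ \eta p/(1-p)\big)\le d_{\rm H}(\eta)\le d^*(\eta/2,\ \eta p/2).\qquad∎$$

We draw three consequences.

i) For exact recovery with $\log m\lesssim k\lesssim m/\log m$, the order $k\log m$ achieved in [7], [9] cannot be improved by any design.

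ii) For $k=o(\log m)$, this order is not optimal. The optimum is $k^2$ and does not depend on $m$, in contrast with the worst-case bound of [5].

iii) If a fixed small fraction of errors is tolerated, then $O(k)$ dimensions suffice for any number of features.

### D. The Leading Constant

**Theorem 4 (Sharp constant).** *Consider a sequence of parameters $(m,p,\epsilon,\delta)$, and let $\alpha=\max\{\epsilon,\delta\}>0$.*

*(a) If $\alpha\to0$ and $p\log(1/\alpha)\to0$, then $d^*(\epsilon,\delta)\ge(\kappa-o(1))\,k\log(1/\alpha)$.*

*(b) If $\delta\to0$ and $\log(1/\delta)=o(k)$, then $d^*(0,\delta)\le(\kappa+o(1))\,k\log(1/\delta)$.*

*Hence, if $\epsilon\le\delta\to0$ and $\log(1/\delta)=o(\min\{k,m/k\})$, then*
$$d^*(\epsilon,\delta)=(\kappa+o(1))\,k\log(1/\delta).$$

*Proof:* See Appendix D. ∎

Thus, once the MD probability is required to be as small as the FA probability, lowering it to zero costs nothing to first order.

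**Corollary 3 (Exact recovery).** *If $m\to\infty$ and $\log m=o(\min\{k,m/k\})$, then*
$$(\kappa-o(1))\,k\log k\le d_{\rm H}(1/k)\le(\kappa+o(1))\,k\log m.$$

*Proof:* At most one expected error forces $P_{\rm MD},P_{\rm FA}\le1/k$. It is guaranteed by $P_{\rm MD}=0$ and $P_{\rm FA}\le1/m$. Apply Theorem 4. ∎

## IV. Numerical Comparison

Table I evaluates (1) and Corollary 3 for $k=m^{\beta+o(1)}$. The threshold (1) is for exactly $k$ active features and a vanishing expected number of errors. The sparse code attains its entry in that setting as well: use (13) below with $n\le k$ and target $\delta=1/(m\log m)$.

**Table I.** First-order value of $d/(k\log m)$ for exact recovery.

| $\beta$ | 0.25 | 0.5 | 0.75 | 1 |
|---|---|---|---|---|
| Gaussian dictionary, (1) | 4.50 | 5.83 | 6.96 | 8.00 |
| Sparse binary dictionary | 6.18 | 6.18 | 6.18 | 6.18 |
| Converse for all codes | 1.54 | 3.09 | 4.63 | 6.18 |

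The sparse dictionary is strictly better than the Gaussian one for $\beta>0.574$, and it is optimal for $\beta=1$. The entries in the last row vanish as $\beta\to0$. In that regime, Theorem 2 preserves the order $k\log m$, provided that $k\gtrsim\log m$.

As a finite example, let $k=100$. By (3), $3000$ dimensions give no FAs and an MD probability of at most $0.1$, for every $m$.

## V. Discussion

### A. The Role of Large Weights

The code achieving (3) has very large negative cross-talk. This is unavoidable. Suppose that $K_{uv}\ge-\Gamma K_{uu}$ for all $u,v$. Then inequality (12) below gives
$$d\gtrsim \frac{k}{1+\epsilon\Gamma}\log\frac1{\max\{p,16\delta\}}.$$
The branch $k/\epsilon$ in Corollary 1 therefore requires unbounded dynamic range.

### B. What Remains Open

We have not optimized the constants in Theorem 2. The leading constant is undetermined when MDs may be much more likely than FAs, which includes $\beta<1$ in Table I. Our bounds need not match outside the range of Corollary 1. Finally, our converses constrain per-feature error probabilities, or equivalently expected error counts. We do not prove them under the weaker requirement that all decisions be correct with high probability.

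## VI. Conclusion

We characterized, within absolute constants, the dimension needed to read randomly active features from a superposition with linear probes. Two constructions suffice to reach the optimum: one avoids collisions and pays $1/\epsilon$ dimensions per active feature, and the other averages over collisions and pays $\log(1/\delta)$. No choice of dictionary, probes, and thresholds improves on both by more than a constant factor. When MDs must be as rare as FAs, a sparse binary dictionary also attains the optimal leading constant.

## Appendix A: Proof of Theorem 1

Fix $\gamma>0$ and define
$$F(w,K)=\sum_uw_u(K_{uu}-\gamma)-\sum_{u,v}w_uw_v\varphi(K_{uv}).$$
We show that $\sup F\le d/2$, where the supremum is over $w\ge0$ and $\operatorname{rank}K\le d$. Letting $\gamma\downarrow0$ then gives (2).

### A. Existence of a Maximizer

Let $g_u=w_u(K_{uu}-\gamma)-w_u^2\varphi(K_{uu})$. Since $\varphi\ge0$, we have $F\le\sum_ug_u$, and setting $w_u$ to zero lowers $F$ by at most $g_u$. Along a maximizing sequence, we may therefore assume that each $u$ has $w_u=0$ or $g_u>0$.

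If $g_u>0$, then $x=K_{uu}>\gamma$ and $w_u\varphi(x)<x$. Since $\varphi(x)\ge\max\{x^2/2,x^3/6\}$, we get $w_ux<2$ and $w_ux^2<6$. Hence
$$w_u<2/\gamma,\qquad g_u<\min\{2,\sqrt{6w_u}\}.$$

Pass to a subsequence along which $w$ converges, and let $J$ be the set of indices whose limit is positive. Setting the other weights to zero costs $o(1)$. For $u\in J$, the entry $K_{uu}\in(\gamma,2/w_u)$ stays bounded. For distinct $u,v\in J$, we have $w_uw_v\varphi(K_{uv})\le2n-F$, so $K_{uv}$ stays bounded too.

A further subsequence of the $J\times J$ submatrices converges, and its limit has rank at most $d$. The supremum is thus attained. If $J$ is empty, it equals zero. Otherwise, we restrict all indices to $J$, where $w_u>0$.

### B. Optimality Conditions

The function $F$ is quadratic in $w$ and has an interior maximum. Stationarity of $t\mapsto F(tw,K)$ at $t=1$ gives
$$F=\frac12\sum_uw_u(K_{uu}-\gamma). \tag{5}$$
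The second-order condition in $w$ gives
$$\sum_{u,v}\xi_u\xi_v\varphi(K_{uv})\ge0\qquad\text{for all }\xi\in\mathbb R^J. \tag{6}$$

Let $e_1,\dots,e_r$, with $r\le d$, be a basis of the row space of $K$ that is orthonormal for $\langle f,g\rangle_w=\sum_vw_vf(v)g(v)$. Set $\Pi_{uv}=\sum_\ell e_\ell(u)e_\ell(v)$. Then
$$\sum_uw_u\Pi_{uu}=r,\qquad\sum_vw_vK_{uv}\Pi_{uv}=K_{uu}.$$
The rows of $K+t\Pi$ lie in the row space of $K$, so this matrix is feasible for all real $t$. Differentiating $F(w,K+t\Pi)$ at $t=0$ and using $\varphi'(x)=x+\varphi(x)$, we obtain
$$r=\sum_{u,v}w_uw_v\varphi'(K_{uv})\Pi_{uv}=\sum_uw_uK_{uu}+\sum_{u,v}w_uw_v\varphi(K_{uv})\Pi_{uv}.$$
The last sum is nonnegative, by (6) with $\xi_u=w_ue_\ell(u)$. Hence $\sum_uw_uK_{uu}\le d$, and (5) gives $F\le d/2$. ∎

## Appendix B: Proof of Theorem 2

We use three lemmas. The first combines the Welch bound with random deletion, which plays the role that Turán's theorem plays in [5].

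**Lemma 1.** *Let $K$ be a $G\times G$ matrix with unit diagonal and rank at most $d$. Suppose that each row has at most $n_0$ entries of modulus greater than one, and that the squares of its other off-diagonal entries sum to at most $s$. If $0<q\le1$ and $qn_0\le1$, then*
$$d\ge\frac{|G|(1-qn_0)^2}{1/q+s}.$$

*Proof:* Sample each index independently with probability $q$. Let $T$ contain the sampled $u$ for which no sampled $v$ has $|K_{uv}|>1$, and let $K_T$ be the corresponding principal submatrix. Then
$$\mathbb E|T|\ge q|G|(1-qn_0),\qquad\mathbb E\|K_T\|_F^2\le q|G|(1+qs).$$
The trace is at most the sum of the singular values, so $|T|^2=(\operatorname{tr}K_T)^2\le d\|K_T\|_F^2$. Take expectations and apply Jensen's inequality. ∎

**Lemma 2.** *Let $A_0,\dots,A_N$ be i.i.d. random vectors in $\mathbb R^d$. With probability at least $1-2d/(N+1)$, we can write $A_0=\sum_{\ell=1}^Nc_\ell A_\ell$ with $\sum_\ell c_\ell^2\le1$.*

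*Proof:* Let $H$ be the orthogonal projection onto the column space of the matrix with rows $A_0,\dots,A_N$. By symmetry, $\mathbb E H_{00}\le d/(N+1)$, so $H_{00}\le1/2$ with the stated probability. We have $A_0=\sum_{\ell\ge0}H_{0\ell}A_\ell$ and $\sum_{\ell\ge1}H_{0\ell}^2=H_{00}(1-H_{00})$. Take $c_\ell=H_{0\ell}/(1-H_{00})$. ∎

The third lemma describes one row of the cross-talk matrix. Let $h(y)=y/(e^y-1)$, with $h(0)=1$. This function decreases to zero.

**Lemma 3.** *Let $X=\sum_vx_vZ_v$, $X_V=\sum_{v\in V}x_vZ_v$, and $S=\{v:|x_v|\le1\}$. Suppose that*
$$\mathbb P[X>\tau]\le\delta',\qquad\mathbb P[X<\tau-1]\le\epsilon',\qquad\epsilon',\delta'\le1/250.$$

*(a) For every $V$ there is $\tau_V$ with $\mathbb P[X_V>\tau_V]\le2\delta'$ and $\mathbb P[X_V<\tau_V-1]\le2\epsilon'$.*

*(b) $p\,|\{v:x_v>1\}|\le2\delta'$ and $p\,|\{v:x_v<-1\}|\le2\epsilon'$.*

*(c) $p\sum_{v\in S}x_v^2\le2$.*

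*(d) If $\theta>0$, $\delta'\le e^{-14\theta}/4$, and $p\le e^{-\theta}$, then $p\sum_{v\in S}\varphi(\theta x_v)\le32\theta$.*

*(e) If $\theta>0$ and $\epsilon',\delta'\le e^{-14\theta}/4$, then for every $y_0\ge0$,*
$$p\sum_{v\in S:\ \theta|x_v|\ge y_0}x_v^2\le32\big(h(y_0)/\theta+p\big).$$

*Proof:* The hypothesis is preserved when $(X,\tau,\epsilon',\delta')$ is replaced by $(-X,1-\tau,\delta',\epsilon')$. We use this symmetry twice.

(a) Take $\tau_V=\tau-r$, where $r$ is a median of $X-X_V$, and use independence.

(b) Let $V\subseteq\{v:x_v>1\}$ and $q_V=1-(1-p)^{|V|}$. By independence,
$$\epsilon'\ge(1-q_V)\,\mathbb P[X-X_V<\tau-1],\qquad\delta'\ge q_V\,\mathbb P[X-X_V\ge\tau-1].$$
Hence $q_V\le5/8$ implies $q_V\le1.02\,\delta'<1/4$. Since $p\le1/2$, adding one element to $V$ then keeps $q_V\le5/8$. By induction, $q_V\le1.02\,\delta'$ for the whole set, so $p|V|\le-\log(1-q_V)\le2\delta'$. The second claim follows by symmetry.

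(c) We show that $\operatorname{Var}X_S\le1$. Each summand has variance at most $1/4$. If the claim fails, some $V\subseteq S$ therefore has $1<\operatorname{Var}X_V\le5/4$. Let $W$ be the difference of two independent copies of $X_V$. Then $2<\mathbb EW^2\le2.5$ and
$$\mathbb EW^4\le3(\mathbb EW^2)^2+\mathbb EW^2\le21.25.$$
By (a), $\mathbb P[|W|>1]\le0.032$. The Cauchy–Schwarz inequality now gives $\mathbb EW^2\le1+\sqrt{21.25\cdot0.032}<2$, a contradiction.

For (d) and (e), define $\pi(y)=pe^y/(1-p+pe^y)$, so that
$$\pi(y)-p=\frac{p(1-p)(e^y-1)}{1+p(e^y-1)}. \tag{7}$$
We claim that $\delta'\le e^{-14\theta}/4$ implies
$$\sum_{v\in S}x_v\big(\pi(\theta x_v)-p\big)\le8. \tag{8}$$

Each term lies in $[0,1]$. If (8) fails, the terms of some $V\subseteq S$ sum to $D\in(8,9]$. Let $U=X_V-\mathbb EX_V$. Since $\operatorname{Var}U\le1$, we have $\mathbb P[U<2]\ge3/4$. Together with (a), this gives $\tau_V-1<\mathbb EX_V+2$, and hence $\mathbb P[U>3]\le2\delta'$.

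Now let $\mathbb Q$ be the tilted law, with $d\mathbb Q/d\mathbb P=e^{\theta U}/\mathbb Ee^{\theta U}\le e^{\theta U}$. Under $\mathbb Q$, the $Z_v$ with $v\in V$ are independent Bernoulli$(\pi(\theta x_v))$ variables. So $U$ has mean $D$ and variance at most
$$1+\sum_{v\in V}|x_v|\,|\pi(\theta x_v)-p|\le10.$$
Chebyshev's inequality gives $\mathbb Q[3<U<14]\ge0.6$. Therefore $\mathbb P[U>3]\ge0.6e^{-14\theta}>2\delta'$. This contradiction proves (8).

(d) For $y\le\theta$, the denominator in (7) is at most $2$. Hence
$$y(\pi(y)-p)\ge\tfrac p4\,y(e^y-1)\ge\tfrac p4\,\varphi(y).$$
Set $y=\theta x_v$, sum over $S$, and use (8).

(e) Applying (8) to both $X$ and $-X$ gives $\sum_{v\in S}|x_v|(\pi(\theta|x_v|)-p)\le16$. For $0<|x|\le1$ and $y=\theta|x|$, (7) gives
$$px^2\le2\big(h(y)/\theta+p\big)\,|x|\,(\pi(y)-p).$$
Summing proves the claim. ∎

### A. Good Rows

By monotonicity and a limit, we may assume that $\epsilon,\delta>0$. Let $\alpha=\max\{\epsilon,\delta\}$, and fix a code of dimension $d$ that meets both constraints. By Markov's inequality, the set
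$$G=\{u:\epsilon_u\le4\epsilon,\ \delta_u\le4\delta\}$$
has at least $m/2$ elements.

Let $X_u=\sum_{v\ne u}K_{uv}Z_v$. Then
$$\delta_u=\mathbb P[X_u>\tau_u],\qquad\epsilon_u=\mathbb P[X_u\le\tau_u-K_{uu}].$$
For $u\in G$ we have $\epsilon_u+\delta_u<1$, which forces $K_{uu}>0$. Rescale $b_u$ and $\tau_u$ so that $K_{uu}=1$. Lemma 3 now applies to $X_u$ with $\epsilon'=4\epsilon$ and $\delta'=4\delta$.

### B. A Second-Moment Bound

Take $\theta=\frac1{14}\log\frac1{16\alpha}\ge\frac1{24}\log\frac1\alpha$. By Lemma 3(b) and (e), Lemma 1 applies with
$$n_0=\frac{16\alpha}p,\qquad s=32\Big(\frac1{p\theta}+1\Big),\qquad q=\min\Big\{1,\frac p{32\alpha}\Big\}.$$
It gives
$$d\ge\frac k{8(33p+32\alpha+32/\theta)}\ge\frac1{7000}\min\Big\{m,\ k\log\frac1\alpha\Big\}. \tag{9}$$

### C. Bounding the Large Entries

Since $k/\alpha\ge\min\{k/\epsilon,\,k\log(1/\delta)\}$, the theorem holds unless
$$d\le m/200\quad\text{and}\quad d\le k/(3200\alpha). \tag{10}$$
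Assume (10). Draw $N=20d$ indices $v_1,\dots,v_N$ independently and uniformly from $[m]$.

Call $u\in G$ *clean* if $\sum_\ell K_{uv_\ell}^2\le20N/k$. By Lemma 3(b), the probability that some $v_\ell$ equals $u$ or has $|K_{uv_\ell}|>1$ is at most $N/m+16N\alpha/k\le0.2$. By Lemma 3(c), the remaining terms of the sum have total mean at most $2N/k$. Hence $u$ is clean with probability at least $0.7$.

Call $v$ *spanned* if $a_v=\sum_\ell c_\ell a_{v_\ell}$ with $\sum_\ell c_\ell^2\le1$. By Lemma 2, the expected number of indices that are not spanned is at most $m/10$.

Thus, for some draw, the set $G'\subseteq G$ of indices that are both clean and spanned has $|G'|\ge0.35m-0.1m=m/4$. By the Cauchy–Schwarz inequality,
$$|K_{uv}|\le\Gamma:=20\sqrt{d/k}\qquad\text{for all }u,v\in G'. \tag{11}$$

### D. Applying the Exponential Welch Bound

Now set
$$\theta=\frac1{14}\log\frac1{\max\{p,16\delta\}},\qquad q=\min\Big\{1,\frac p{16\delta}\Big\},$$
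so that $p/q=e^{-14\theta}$. For $u\in G'$, Lemma 3(b) and (d), together with $\varphi(y)\le|y|$ for $y\le0$, give
$$p\sum_{v\in G'\setminus\{u\}:\ K_{uv}\le1}\varphi(\theta K_{uv})\le(32+8\epsilon\Gamma)\,\theta.$$

Sample each index of $G'$ independently with probability $q$. Let $T$ contain the sampled $u$ for which no sampled $v$ has $K_{uv}>1$. Each row has at most $8\delta/p$ such entries, so $\mathbb E|T|\ge q|G'|/2$.

Apply Theorem 1 to $\theta K_T$ with all weights equal to $\lambda p/q$, and take expectations. For the diagonal terms, note that $(p/q)\varphi(\theta)\le e^{-14\theta}\theta e^\theta\le\theta$. With $C=33+8\epsilon\Gamma$, we obtain
$$\tfrac12\lambda\,p|G'|\,\theta\le\tfrac d2+C\lambda^2\,p|G'|\,\theta.$$
The choice $\lambda=1/(4C)$ and the bound $p|G'|\ge k/4$ give
$$d\ge\frac{k}{448(33+8\epsilon\Gamma)}\log\frac1{\max\{p,16\delta\}}. \tag{12}$$
This step used only that $G'\subseteq G$, $|G'|\ge m/4$, and $K_{uv}\ge-\Gamma$ on $G'$.

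By (10) and (11), $8\epsilon\Gamma\le1$, so the denominator in (12) is at most $16000$. We conclude by cases.

- If $\delta\ge\epsilon$, or if the minimum in (9) equals $m$, then (9) proves the theorem.
- If $16\delta\ge p$, then (12) proves it, since $\log\frac1{16\delta}\ge0.59\log\frac1\delta$.
- Otherwise, $7000d\ge k\log(1/\epsilon)$ by (9) and $16000d\ge k\log(1/p)$ by (12). Adding these gives $23000d\ge k\log\frac1{p\epsilon}$. ∎

## Appendix C: Proof of Theorem 3

The standard basis gives $d^*(0,0)\le m$.

### A. Avoiding Collisions

Split $[m]$ into $B=\lceil k/\epsilon\rceil$ groups of size at most $\lceil m/B\rceil$, and give each group three coordinates of its own. In the coordinates of its group, feature $u$ has
$$a_u=(1,\ u,\ u^2),\qquad b_u=(1-u^2,\ 2u,\ -1).$$
Both vectors vanish elsewhere, and $\tau_u=0$.

Then $K_{uv}=1-(u-v)^2$ within a group, and $K_{uv}=0$ across groups. Every off-diagonal entry is nonpositive, so no FA occurs. An active feature can be missed only if another member of its group is active. This has probability at most $pm/B\le\epsilon$, which proves (3).

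### B. Averaging Over Collisions

Split $d=tB$ coordinates into $t$ sections of size $B$. Each $a_v$ has a single one in each section, placed uniformly and independently.

Fix $u$, let $n$ be the number of other active features, and let $J=\sum_{v\ne u}Z_v\langle a_u,a_v\rangle$. Given $n$, the variable $J$ is Binomial$(nt,1/B)$. For $x>0$, therefore,
$$\mathbb E[e^{xJ}\mid n]\le e^{ns},\qquad s=t(e^x-1)/B. \tag{13}$$
Also, $\mathbb Ee^{sn}\le\exp(k(e^s-1))$.

In both codes below, the MD bound holds for every realization of the dictionary. It is thus enough to bound the ensemble average of $P_{\rm FA}$. Let $L=\log(1/\delta)\ge1$ and $t=\lceil2L\rceil\le3L$.

*Case $\delta\ge e^{-k}$.* Take $b_u=a_u$ and $\tau_u=t-1$. No MD occurs, and the Chernoff bound gives
$$\mathbb E P_{\rm FA}\le\exp\big(-xt+k(e^s-1)\big). \tag{14}$$
Choose $x=1$ and $B=\lceil12k\rceil$. Since $t\le3k$, we have $s\le1$, and so $k(e^s-1)\le2ks\le t/2$. Hence $\mathbb EP_{\rm FA}\le\delta$ with $d\le39kL$.

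*Case $\epsilon\ge e^{-k}$.* Let $\mathbf 1$ be the all-one vector and $\mu=1/(12k)$. Take $b_u=a_u-\mu\mathbf 1$, $\tau_u=t/2$, and $B=\lceil24k\rceil$.

If $u$ is inactive, its probe reads $J-\mu tn$. For $x=1$ we have $s\le\mu t$. By (13), the FA probability is then at most $e^{-t/2}\le\delta$ for every $n$.

If $u$ is active, its probe reads at least $t-\mu t(n+1)$. An MD thus requires $n\ge6k-1\ge5k$, which has probability at most $e^{(e-1)k-5k}\le\epsilon$. Since $d\le75kL$, (4) follows. ∎

## Appendix D: Proof of Theorem 4

We need the lower bound in the Gärtner–Ellis theorem and one scalar inequality.

**Lemma 4 ([18, Th. 2.3.6]).** *Let $U_j$ be real random variables and let $L_j\to\infty$. Suppose that $\Lambda(s)=\lim_jL_j^{-1}\log\mathbb Ee^{sL_jU_j}$ exists and is finite and differentiable on $\mathbb R$. Then, for every open set $O$ and every $r\in O$,*
$$\liminf_jL_j^{-1}\log\mathbb P[U_j\in O]\ge-\sup_s\{sr-\Lambda(s)\}.$$

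**Lemma 5.** *If $a,b>0$ and $a+b=1$, then $a\varphi(y/a)+b\varphi(-y/b)\ge\kappa y^2/4$ for all real $y$.*

*Proof:* By symmetry, assume $y>0$. The left-hand side equals $ae^{y/a}+be^{-y/b}-1$.

If $y\ge1$, then $ae^{y/a}$ is nonincreasing in $a\in(0,1]$. The left-hand side is thus at least $e^y-1\ge\kappa y^2/4$.

If $y<1$, we use
$$a\varphi(y/a)\ge\frac{y^2}{2a}+\frac{y^3}6+\frac{y^4}{24}+\frac{y^5}{120},\qquad b\varphi(-y/b)\ge\frac{y^2}{2b+y}.$$
The second bound follows from $e^{-z}\ge(2-z)/(2+z)$ for $z\ge0$. Since $\frac1{2a}+\frac1{2b+y}\ge\frac4{2+y}$, the left-hand side divided by $y^2$ is at least
$$\frac4{2+y}+\frac y6+\frac{y^2}{24}+\frac{y^3}{120}.$$
This function decreases on $[0,1]$ and equals $1.55$ at $y=1$. Finally, $\kappa/4\le(e^{1.6}-1)/1.6^2<1.55$. ∎

### A. Proof of Part (a)

Let $L=\log(1/\alpha)$, and let $G$ contain the indices with $\epsilon_u,\delta_u\le L\alpha$. Then $|G|\ge(1-2/L)m$. Normalize $K_{uu}=1$ on $G$ as in Appendix B. For large $L$, Lemma 3 applies to these rows with $\epsilon'=\delta'=L\alpha$, and part (e) applies with $\theta=L/15$.

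Take any sequence of rows $u\in G$, and write $x_v=K_{uv}$ for $v\ne u$. We claim that
$$\limsup\ Lp\sum_{v\in S}x_v^2\le1/\kappa. \tag{15}$$

Fix $M>0$. By Lemma 3(e) and $pL\to0$, the quantity in (15) is bounded, and the entries with $|x_v|\ge M/L$ contribute at most $480\,h(M/15)+o(1)$ to it. Since $h(M/15)\to0$ as $M\to\infty$, it suffices to prove (15) with $S$ replaced by $V=\{v:|x_v|<M/L\}$.

Consider the measure on $[-M,M]$ that places mass $Lpx_v^2$ at the point $Lx_v$, for each $v\in V$. Pass to a subsequence along which its total mass tends to its limit superior $\sigma^2$, and along which the measure converges weakly to some $\rho$. Let $U=X_V-\mathbb EX_V$.

For bounded $y$, we have $\log\mathbb Ee^{y(Z_v-p)}=p\varphi(y)+O(p^2y^2)$. As $p\to0$, it follows that
$$\frac1L\log\mathbb Ee^{sLU}\to\Lambda(s)=\int\frac{\varphi(s\xi)}{\xi^2}\,\rho(d\xi),$$
where the integrand equals $s^2/2$ at $\xi=0$. The function $\Lambda$ is nonnegative, finite, and differentiable.

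By Lemma 3(a), there are numbers $r$ such that both $\mathbb P[U>r]$ and $\mathbb P[U<r-1]$ are at most $2Le^{-L}$. Since $\operatorname{Var}U\to0$, we may assume that $r\to r_0\in[0,1]$.

Fix $\gamma\in(0,1)$. Apply Lemma 4 to the two tails, at the points $r_0+\gamma$ and $r_0-1-\gamma$. The supremum in the lemma is at least one at both points. Hence there are $s_1,s_2>0$ with
$$s_1(r_0+\gamma)-\Lambda(s_1)\ge1-\gamma,\qquad s_2(1-r_0+\gamma)-\Lambda(-s_2)\ge1-\gamma.$$
Define $s$ by $1/s=1/s_1+1/s_2$. Divide the two inequalities by $s_1$ and $s_2$, respectively, and add them. Lemma 5, with $a=s/s_1$, $b=s/s_2$, and $y=s\xi$, then gives
$$1+2\gamma\ge\frac{1-\gamma}s+\frac{\Lambda(s_1)}{s_1}+\frac{\Lambda(-s_2)}{s_2}\ge\frac{1-\gamma}s+\frac{\kappa s\sigma^2}4\ge\sqrt{(1-\gamma)\kappa\sigma^2}.$$
Letting $\gamma\downarrow0$ proves (15).

Since the sequence of rows was arbitrary, (15) holds uniformly over $G$. Apply Lemma 1 with $n_0=4L\alpha/p$, with $q=\min\{1,p/\sqrt\alpha\}$, and with the bound $(1+o(1))/(\kappa pL)$ on the sums of squares. Then $qn_0\to0$, and
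$$d\ge\frac{(1-o(1))\,k}{p+\sqrt\alpha+(1+o(1))/(\kappa L)}=(\kappa-o(1))\,kL.$$

### B. Proof of Part (b)

Let $L=\log(1/\delta)$, let $x$ attain the minimum that defines $\kappa$, and fix $\gamma>0$. Use the code without MDs from Appendix C-B, with
$$t=\Big\lceil\frac{2(1+\gamma)L}x\Big\rceil,\qquad B=\Big\lceil\frac{2k(e^x-1)}x\Big\rceil.$$
Since $L=o(k)$, the quantity $s$ in (13) tends to zero. Hence $k(e^s-1)\le(1+o(1))\,xt/2$. By (14),
$$\mathbb EP_{\rm FA}\le e^{-(1+\gamma-o(1))L}\le\delta$$
eventually. The dimension is $tB=(1+\gamma+o(1))\,\kappa kL$, and $\gamma$ is arbitrary. ∎

## References

[1] N. Elhage *et al.*, "Toy models of superposition," arXiv:2209.10652, 2022.

[2] A. Thomas, S. Dasgupta, and T. Rosing, "A theoretical perspective on hyperdimensional computing," *J. Artif. Intell. Res.*, vol. 72, pp. 215–249, 2021.

[3] K. L. Clarkson, S. Ubaru, and E. Yang, "Capacity analysis of vector symbolic architectures," arXiv:2301.10352, 2023.

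[4] Y. Polyanskiy, "A perspective on massive random-access," in *Proc. IEEE Int. Symp. Inf. Theory*, 2017, pp. 2523–2527.

[5] N. Garg, J. Kleinberg, and K. Peng, "How many features can a language model store under the linear representation hypothesis?" arXiv:2602.11246, 2026.

[6] N. Alon, "Problems and results in extremal combinatorics I," *Discrete Math.*, vol. 273, pp. 31–53, 2003.

[7] M. I. Ivanitskiy, J. Jasper, E. J. King, and D. G. Mixon, "Towards a mathematical theory of superposition," arXiv:2608.27540, 2026.

[8] E. Vompa, "High-probability guarantees for linear accessibility in feature superposition," arXiv:2609.09556, 2026.

[9] X. Li, L. Lin, D. Shi, J. Jiang, J. Gao, and A. Han, "The ball and the box: Two geometries of computation in superposition," arXiv:2610.11744, 2026.

[10] A. K. Fletcher, S. Rangan, and V. K. Goyal, "Necessary and sufficient conditions for sparsity pattern recovery," *IEEE Trans. Inf. Theory*, vol. 55, no. 12, pp. 5758–5772, 2009.

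[11] L. Guo, Y. Liu, and J. Gore, "Emergent phases of superposition: From partial to full representation," arXiv:2609.36455, 2026.

[12] L. R. Welch, "Lower bounds on the maximum cross correlation of signals," *IEEE Trans. Inf. Theory*, vol. 20, no. 3, pp. 397–399, 1974.

[13] H. Borobia, E. Seguí-Mas, and G. Tormo-Carbó, "Near-floor geometry is generic: Leverage dispersion in trained overcomplete codes," arXiv:2605.01192, 2026.

[14] T. S. Motzkin and E. G. Straus, "Maxima for graphs and a new proof of a theorem of Turán," *Canad. J. Math.*, vol. 17, pp. 533–540, 1965.

[15] D. Gale, "Neighborly and cyclic polytopes," in *Proc. Sympos. Pure Math.*, vol. 7, 1963, pp. 225–232.

[16] B. H. Bloom, "Space/time trade-offs in hash coding with allowable errors," *Commun. ACM*, vol. 13, no. 7, pp. 422–426, 1970.

[17] L. Fan, P. Cao, J. Almeida, and A. Z. Broder, "Summary cache: A scalable wide-area web cache sharing protocol," *IEEE/ACM Trans. Netw.*, vol. 8, no. 3, pp. 281–293, 2000.

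[18] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. New York: Springer, 1998.
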